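\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Damped WSRPT is 1.22-competitive for Weighted Completion Time Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{weighted shortest remaining processing time first} (WSRPT) algorithm always runs a job with the largest ratio of weight to remaining processing time. It is a natural rule for minimizing the total weighted completion time on a preemptive machine when jobs arrive over time.

Jamalabadi and Schwiegelshohn obtained the tight competitive ratio $1.2259$ for WSRPT and the lower bound $1.1038$ for all deterministic algorithms. To our knowledge, these are the best previous bounds.

We improve both of them. A variant of WSRPT that gives long jobs less credit for their early progress is $1.22$-competitive, so WSRPT is not an optimal online algorithm. The proof reduces the comparison with an optimal schedule to one inequality for a single job. We also show that no deterministic algorithm has a competitive ratio below $1.117$.
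\end{abstract}

\section{Introduction}

Suppose that every job $J_j$ has a processing time $p_j>0$ and a weight $w_j$, and that all jobs are available at time $0$. Then a single machine minimizes the total weighted completion time $\sum w_jC_j$ by running the jobs in order of decreasing \emph{density} $d_j=w_j/p_j$, see \cite{Smi}. If the jobs have release dates $r_j\ge0$ but equal weights, and preemption is allowed, then it is optimal to run a job with the shortest remaining processing time, see \cite{Sch}.

We study the problem with weights, release dates and preemption. Its offline version is strongly NP-hard \cite{LLLR} and has a PTAS \cite{Afr}. In the online version, a job becomes known at its release date. An algorithm is $\rho$-competitive if its cost $C$ and the optimal cost $C^*$ satisfy $C\le\rho\,C^*$ for every instance.

WSRPT combines the two rules above. It runs an available job with the largest \emph{Smith ratio}, the weight divided by the remaining processing time. Jamalabadi and Schwiegelshohn \cite{JS} give the tight ratio $1.2259$ for WSRPT and the general deterministic lower bound $1.1038$.

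\subsection{Our Contribution and Techniques}

We present a deterministic algorithm, \emph{damped WSRPT}, and prove that it is $1.22$-competitive (Theorem~\ref{thm:ub}). The worst instance of \cite{JS} forces the ratio $1.2259$ on WSRPT, so no better analysis of WSRPT can give this result. In that instance, WSRPT runs a long job and passes over a stream of small jobs whose densities follow its growing Smith ratio. Our algorithm lets the priority of a long job grow more slowly at first.

The analysis does not use the instance transformations of \cite{JS}. We arrange the jobs in a forest and express the excess cost of the algorithm as a sum over ancestor--descendant pairs. Every job may inherit a bounded excess from its ancestors and must pay for whatever would push its descendants above the same bound. It remains to show that a single job can afford this. A convexity argument reduces this question to seven explicit cases.

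We also raise the lower bound to $1.117$ (Theorem~\ref{thm:lb}). The adversary starts with two jobs as in \cite{JS}. It then releases a stream whose density reacts to the algorithm and stays below the largest Smith ratio.

These results fall short of the optimal competitive ratio, which remains open in $[1.117,1.22]$. We do not claim that $1.22$ is tight for our algorithm.

\subsection{Related Work}

Running the available job of largest density is $2$-competitive, and a randomized rule achieves $4/3$, see \cite{SS}. Sitters \cite{Sit} obtains $1.5651$ with a rule whose preemptions depend on the size of a job relative to the current time. Our distinction between long and regular jobs is in the same spirit. Streams of small jobs were used against WSRPT by Megow \cite{Meg} and by Xiong and Chung \cite{XC} before \cite{JS} optimized them. Epstein and van Stee \cite{ES} proved the earlier general lower bound $1.0730$.

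G\"unther, Maurer, Megow and Wiese \cite{GMMW} give a scheme that approximates the optimal competitive ratio arbitrarily well, but they do not determine its value. Splitting the objective by density levels and measuring jobs by their mean busy times are standard tools, see Goemans et al.\ \cite{GQSSW}. We use both in Lemma~\ref{lem:pairs}. For weighted flow time, a constant ratio is impossible for deterministic \cite{BC} and for randomized algorithms \cite{Lin}.

\section{Damped WSRPT Algorithm}

Jobs of weight $0$ receive the lowest priority and can be ignored. Throughout Sections 2 and 3, we use
\[
\e=0.22,\qquad \alpha=0.42,\qquad \beta=1-\alpha=0.58 .
\]
Job $J_j$ is \emph{long} if $r_j<\frac56p_j$ and \emph{regular} otherwise. If a fraction $x$ of $J_j$ has been processed, its \emph{priority} is $d_j\lambda(x)$. For a regular job, $\lambda(x)=1/(1-x)$, so the priority is the Smith ratio. For a long job, $\lambda$ has three pieces:
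\[
\lambda(x)=\begin{cases}
1/(1-\beta x) & 0\le x\le x_1,\\
\alpha^{-1}(x/\beta)^{\beta/\alpha} & x_1\le x\le\beta,\\
1/(1-x) & \beta\le x<1 .
\end{cases}
\]
Here $x_1\approx0.368280$ is the point at which the first two expressions agree. \textbf{Damped WSRPT always runs an available job of largest priority.} Ties are broken arbitrarily. Both functions $\lambda$ are continuous and strictly increasing, so decisions occur only at releases and completions.

For $\mu\ge1$, let $x(\mu)$ be the inverse of $\lambda$. We write $x$ for $x(\mu)$ when the argument is clear, and define
\[
G(\mu)=\int_0^{x(\mu)}\lambda(z)\,dz,\qquad y(\mu)=1-\mu(1-x(\mu)).
\]
Integration by parts gives
\begin{equation}\label{eq:G}
G(\mu)=x(\mu)+\int_1^\mu\bigl(x(\mu)-x(\nu)\bigr)\,d\nu=y(\mu)+\int_1^\mu(1-x(\nu))\,d\nu .
\end{equation}
A regular job has $G(\mu)=\ln\mu$ and $y=0$.

\begin{lemma}\label{lem:index}
Let $\mu_1=\lambda(x_1)\approx1.271621$. On the three pieces of a long job, $G(\mu)$ equals
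\[
\beta^{-1}\ln\mu,\qquad c+\alpha\mu x,\qquad \ln\mu-\Delta,
\]
where $c\approx0.217606$ and $\Delta\approx0.069894$. For all $\mu\ge1$, we have $G(\mu)\le c+\alpha\mu x$ and $0\le y(\mu)\le\min\{\alpha\mu x,\,0.197\}$.
\end{lemma}

\begin{proof}
The derivative of $G-\alpha x\lambda$ with respect to $x$ is $\beta\lambda-\alpha x\lambda'$. It is positive on the first piece, zero on the second and nonpositive on the third. This gives the formulas and the bound on $G$, with $c=\beta^{-1}\ln\mu_1-\alpha\mu_1x_1$ and $\Delta=\ln(1/\alpha)-\beta-c$. On the first piece, $y=\alpha\mu x$ increases to $\alpha\mu_1x_1<0.197$. On the second piece, $\lambda(x)(1-x)$ increases to $1$, so $y$ decreases to $0$.
\end{proof}

Next we describe the structure of the schedule. For $\nu>0$, a \emph{$\nu$-period} is a maximal interval $[a,b)$ in which the running job has priority at least $\nu$. Its \emph{members} are the jobs of density at least $\nu$ processed in it. They are released and completed within the period.

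Priorities of waiting jobs do not change. Hence the period contains at most one other job, namely the job that runs just before $a$ and reaches priority $\nu$ at time $a$. We call it the \emph{blocker}. For every $\nu>d_j$, job $J_j$ is the blocker of exactly one $\nu$-period. This period starts at a time $a_j(\nu)$ and lasts at least until $C_j$.

Job $J_j$ is an \emph{ancestor} of $J_k$, written $j\prec k$, if $J_k$ is a member of some $\nu$-period with blocker $J_j$. Let $m_{jk}\le d_k$ be the supremum of these $\nu$. Periods of different levels are nested, so every $\nu\in(d_j,m_{jk})$ has this property, and these intervals are disjoint for different ancestors of $J_k$. The densest ancestor $J_j$ is the \emph{parent} of $J_k$. For $\nu\le d_j$, both jobs are members of the same $\nu$-period. Therefore,
\begin{equation}\label{eq:forest}
\text{the other ancestors $J_i$ of $J_k$ are exactly the ancestors of $J_j$, and } m_{ik}=m_{ij}.
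\end{equation}

Fix an optimal schedule. Let $A_j$ be the set of times at which it runs $J_j$, and let $C_j^*=\sup A_j$. For a bounded set $A$, put
\[
Z(A)=\int_{[0,\sup A]\setminus A}|A\cap[0,t]|\,dt\ \ge0 .
\]
With $G$ taken for the type of $J_j$, define
\[
g_j(m,t)=w_jG(m/d_j)-\mathbf 1[t>C_j^*]\int_{d_j}^m\bigl(r_j+p_j-a_j(\nu)\bigr)^+d\nu .
\]
The next lemma says that a unit of $J_k$ costs the algorithm at most $g_j$ extra for each ancestor $J_j$.

\begin{lemma}\label{lem:pairs}
$\displaystyle C-C^*\le\sum_k\int_{A_k}\sum_{j\prec k}g_j(m_{jk},t)\,dt-\sum_jd_jZ(A_j)$.
\end{lemma}

\begin{proof}
If a schedule runs $J_j$ on the set $A$, then $\int_0^{\sup A}|A\cap[0,t]|\,dt=p_j^2/2+Z(A)$. Hence the job costs
\begin{equation}\label{eq:cost}
w_j\sup A=d_j\Bigl(\int_At\,dt+\frac{p_j^2}2+Z(A)\Bigr).
\end{equation}
Let $S_j$ be the set on which the algorithm runs $J_j$. Writing $d_k=\int_0^{d_k}d\nu$, we can compare the terms $d_k\int t\,dt$ level by level.

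Consider a $\nu$-period that starts at $a$ and whose members have total processing time $V$. In any schedule, a time $t\ge a$ is at least $a$ plus the work on members in $[a,t]$ plus the work on the blocker in $[a,t]$. For the algorithm, equality holds throughout the period. Integrated over the times at which members run, the first two summands give $aV+V^2/2$ in both schedules. So a period without blocker contributes at most $0$ to the difference, and a period with blocker $J_j$ contributes at most
\[
\sum_{\text{members }J_k}\Bigl(\int_{S_k}|S_j\cap[a,t]|\,dt-\int_{A_k}|A_j\cap[a,t]|\,dt\Bigr).
\]
For $t>C_j^*$, we have $|A_j\cap[a,t]|\ge(r_j+p_j-a)^+$. This yields the second term of $g_j$.

Now let $j\prec k$ and $\mu=m_{jk}/d_j$. If $J_k$ starts after $J_j$ completes, integration over $\nu$ charges $w_j\int_1^\mu(1-x(\nu))\,d\nu\le w_jG(\mu)$ per unit of $J_k$.

Otherwise, $J_k$ runs while $J_j$ is interrupted at some priority $m$. Every job that runs during this interruption is a member of the $m$-period of $J_j$ and completes before $J_j$ resumes. Thus $m=m_{jk}$. A unit of $J_k$ is then charged $w_j\int_1^\mu(x(\mu)-x(\nu))\,d\nu$, and it adds $w_jx(\mu)$ to $d_jZ(S_j)$. By \eqref{eq:G}, the sum is $w_jG(\mu)$. These charges cover all of $d_jZ(S_j)$.
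\end{proof}

\section{Analysis}

We first treat a \emph{basic scenario}, a single job with all its possible descendants. Then we combine these scenarios along the forest. The two steps are linked by the function
\[
\phi(t,a)=\min\{\e t,\ \gamma a+\eta t,\ \alpha a\},\qquad \gamma=0.264,\quad\eta=0.055 .
\]
Informally, $\phi(t,a)$ is the excess that a job of density $1$ released at $a$ may inherit for the work that the optimal schedule does on it at time $t$. The function is nondecreasing, concave and homogeneous of degree $1$. Its branches change at $t/a=1.6$ and $t/a=156/55$. We set
\[
K=\int_1^\infty(\alpha-\phi(t,1))\,dt\approx0.122436 .
\]

\subsection{Basic Scenario}

Consider a job with $p=w=1$ and release date $r$, and let $R=r+1$. The optimal schedule runs it on a set $A\subset[r,\infty)$ with $|A|=1$ and $T=\sup A$. A descendant is described by a level $\mu\ge1$ and a release date $r+x(\mu)+\delta$ with $\delta\ge0$. Let
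\[
\Gamma(\mu,\delta)=G(\mu)-\int_1^\mu(1-x(\nu)-\delta)^+d\nu .
\]
The \emph{payment} of the job at time $t\ge r$ is
\begin{equation}\label{eq:psi}
\psi(t)=\phi(t,r)+\sup_{x(\mu)+\delta\le t-r}\bigl\{g-\mu\,\phi(t,r+x(\mu)+\delta)\bigr\},\qquad
g=\begin{cases}G(\mu)&t\le T,\\ \Gamma(\mu,\delta)&t>T.\end{cases}
\end{equation}
The choice $\mu=1$, $\delta=0$ shows $\psi\ge0$. Our goal is to prove that
\[
N(r,A)=\int_A\phi(t,r)\,dt+\int_{[r,\infty)\setminus A}\psi(t)\,dt-Z(A)-\e T
\]
is never positive.

Two auxiliary functions correspond to the first two branches of $\phi$:
\[
\chi_0(t)=\max_{\mu\ge1}\{G(\mu)-\e\mu t\},\qquad
\chi_1(t)=\max_{\mu\ge1}\{G(\mu)-\mu(\gamma(r+x)+\eta t)\}.
\]
They are convex, with slopes at most $-\e$ and $-\eta$, respectively. Put $\Delta=0$ for a regular job, and define
\begin{align*}
L_0(t)&=-\ln(\e t)-1-\Delta, & \ell_0(t)&=\beta^{-1}\ln\mu_1-\e\mu_1t,\\
L_1(t)&=-\ln(\gamma R+\eta t)-1+\gamma-\Delta, & \ell_1(t)&=\beta^{-1}\ln\mu_1-\mu_1(\gamma(r+x_1)+\eta t).
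\end{align*}
For a regular job, $\chi_i\le L_i$. For a long job and $t\le6$, the maximized expressions are increasing in $\mu$ on the first piece and convex on the second. Hence $\ell_i\le\chi_i\le\max\{\ell_i,L_i\}$, and in particular $\chi_0=\ell_0$ on $[1.623,6]$. The value $L_i$ is attained whenever its maximizer, $\mu=1/(\e t)$ or $\mu=1/(\gamma R+\eta t)$, lies in the range where $\lambda(x)=1/(1-x)$. Finally, $L_1(t)\le L_0(t)$ holds exactly for $t\le\gamma R/(\e e^\gamma-\eta)\approx1.14055R$.

We start with the payments after the optimal schedule has completed the job.

\begin{lemma}\label{lem:after}
For $t>T$, we have $\psi(t)\le\max\{0,\ \chi_0(t)+\phi(t,r),\ 0.162-0.088t\}$.
\end{lemma}

\begin{proof}
We treat the three branches of $\phi(t,r+x+\delta)$ in \eqref{eq:psi}. The first gives at most $\chi_0(t)+\phi(t,r)$, because $\Gamma\le G$.

Let $\theta\in\{\alpha,\gamma\}$. Since $y\ge0$, we have $1-x(\nu)\le1/\nu$. So \eqref{eq:G} gives $\Gamma\le y+\int_1^\mu\min\{\delta,1/\nu\}\,d\nu$. We bound the integrand by $\delta$ up to $\nu=1+\theta\mu$ and by $1/\nu$ afterwards. With $\mu x=y+\mu-1$, this yields
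\[
\Gamma-\theta\mu(x+\delta)\le E_\theta:=(1-\theta)y-\theta(\mu-1)+\Bigl(\ln\frac{\mu}{1+\theta\mu}\Bigr)^+ .
\]
For $\mu\le1/(1-\theta)$, the last term vanishes. Lemma~\ref{lem:index} gives $y\le\frac\alpha\beta(\mu-1)$, so $E_\alpha\le0$ and $E_\gamma\le0.27(\mu-1)$.

For $\mu\ge1/(1-\theta)$, we use $y\le0.197$. The function $\ln\frac\mu{1+\theta\mu}-\theta(\mu-1)$ is concave and starts with value $-\theta^2/(1-\theta)$ and slope $(1-\theta)^2-\theta$. For $\theta=\alpha$, these are below $-0.3$ and $0$. For $\theta=\gamma$, they are below $-0.094$ and $0.278$, and the maximum, at $\mu\approx2.341$, is below $0.016$. Altogether, for all $\mu\ge1$,
\[
E_\alpha\le0,\qquad E_\gamma\le0.27\min\{\mu-1,\ 0.6\}.
\]
The third branch therefore gives at most $\phi(t,r)-\alpha\mu r\le0$. The second gives at most $0.27\min\{\mu-1,0.6\}+\phi(t,r)-\mu(\gamma r+\eta t)$. This is largest at $\mu=1$, where it is at most $0$, or at $\mu=1.6$, where it is at most $0.162-0.088t$ because $1.6\gamma>\alpha$.
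\end{proof}

The next two lemmas concern seven \emph{test cases}: the function $\lambda$ of a long job with $r\in\{0,\frac13,\frac56\}$, and that of a regular job with $r\in\{\frac56,1.1,1.6,2.2\}$. Let $t_0=R/(1+\e)$ and
\[
\chi(t)=\begin{cases}
\int_0^{t-r}\lambda(z)\,dz-\e t\,\lambda(t-r)&r\le t\le t_0,\\
\max\{\chi_0(t),\chi_1(t),\e-\alpha r\}&t\ge t_0 .
\end{cases}
\]
In each test case, both expressions equal $L_0(t_0)$ at $t_0$. Thus $\chi$ is continuous, and it is nonincreasing after $t_0$. Before $t_0$, with $x=t-r$ and $\mu=\lambda(x)$, its slope is
\begin{equation}\label{eq:slope}
\chi'=\mu(1-\e-\e\beta t\mu),\qquad
\chi'=\mu\Bigl(1-\e-\frac{\e\beta t}{\alpha x}\Bigr),\qquad
\chi'=\mu(1-\e R\mu)
\end{equation}
on the three pieces. The last formula also holds for a regular job, and there $\chi''=\mu^2(1-2\e R\mu)$. These formulas give $\chi'<1.14$ for $r=0$ and $\chi'<1$ in the other test cases.

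\begin{lemma}\label{lem:before}
In every test case, $\psi(t)\le\phi(t,r)+\chi(t)$ holds for $t\le T$.
\end{lemma}

\begin{proof}
For $t\le T$, the supremum in \eqref{eq:psi} has $\delta=0$. For $t\ge t_0$, we drop its constraint and maximize for each branch of $\phi$ separately. The first two branches give $\chi_0$ and $\chi_1$. The third gives at most $\e-\alpha r$. For a long job, this follows from Lemma~\ref{lem:index}. For a regular job, it follows from $\ln\mu-\alpha R(\mu-1)<0.04$.

Let $t\le t_0$ and $a=r+x\le t$. Let $\phi_a\in\{0,\gamma,\alpha\}$ be the derivative of $\phi(t,a)$ in $a$. The derivative of $G-\lambda\,\phi(t,a)$ in $x$ has the sign of $(1-\phi_a)\lambda/\lambda'-\phi$. It suffices to show that the maximum is at $x=t-r$.
\begin{itemize}
\item Where $\lambda=1/(1-x)$, we have $\lambda/\lambda'=R-a$. If $\phi_a=0$, then $R-a\ge R-t_0=\e t_0\ge\phi$. Otherwise $a\le t_0/1.6$, and $\beta(R-a)>\e t_0$.
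\item On the first piece of a long job, $\beta\lambda/\lambda'=1-\beta x>\e t_0$.
\item On the second piece, $\lambda/\lambda'=\alpha x/\beta$. For $r=0$, we use $\phi\le\alpha x$. For $r=\frac13$, we have $t_0<1.6(r+x_1)$, so $\phi_a=0$, and $\alpha x_1/\beta>\e t_0$.
\end{itemize}
Only the second piece for $r=\frac56$ remains. There $\phi_a=0$, and the sign changes at most once, from minus to plus. So the only other candidate is $x=x_1$, with value $\ell_0(t)$. By \eqref{eq:slope}, $\chi'$ increases on this piece and starts above $-0.27>\ell_0'$. On the third piece, $\chi$ is concave, and $\chi(t_0)>0>\ell_0(t_0)$. Hence $\chi\ge\ell_0$ on $[r+x_1,t_0]$.
\end{proof}

The following key lemma finds the worst set $A$ in each test case.

\begin{lemma}\label{lem:test}
In every test case and for every $A$, the value $N(r,A)$ is at most the number in the last column of Table~\ref{tab:test}.
\end{lemma}

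\begin{table}[ht]
\centering\small
\begin{tabular}{llrrrrrrr}
\toprule
type & $r$ & $u^*$ & $\int_r^{t_0}\chi$ & $\int_{t_0}^{u^*}\chi$ & $\int_r^{u^*+1}\phi$ & $H(u^*)$ & $H(r)\le$ & $N\le$\\
\midrule
long & $0$ & $1.71774$ & $0.28413$ & $0.30376$ & $0$ & $-0.01001$ & -- & $-0.009$\\
long & $1/3$ & $1.43941$ & $0.14509$ & $0.07325$ & $0.28125$ & $-0.03708$ & $-0.09$ & $-0.036$\\
long & $5/6$ & $2.01470$ & $-0.00249$ & $-0.03639$ & $0.67845$ & $-0.02365$ & $-0.025$ & $-0.023$\\
regular & $5/6$ & $1.90433$ & $0.00432$ & $-0.00653$ & $0.63982$ & $-0.00134$ & $-0.06$ & $-0.001$\\
regular & $1.1$ & $2.13001$ & $-0.05834$ & $-0.05692$ & $0.78972$ & $-0.01414$ & $-0.07$ & $-0.014$\\
regular & $1.6$ & $2.47905$ & $-0.14041$ & $-0.11135$ & $0.98013$ & $-0.03701$ & $-0.08$ & $-0.036$\\
regular & $2.2$ & $2.98679$ & $-0.18836$ & $-0.18794$ & $1.19802$ & $-0.05537$ & $-0.08$ & $-0.055$\\
\bottomrule
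\end{tabular}
\caption{The test cases. Columns three to seven are rounded values of elementary expressions.}\label{tab:test}
\end{table}

\begin{proof}
Let $u=T-1\ge r$. Equation~\eqref{eq:cost} gives $Z(A)=T-\frac12-\int_At\,dt$. After we apply Lemma~\ref{lem:before}, the bound on $N$ depends on $A$ only through $T$ and $\int_A(t-\chi(t))\,dt$.

\emph{The cases with $r>0$.} Here $t-\chi(t)$ is increasing, so the worst set is $A=[u,u+1]$. The third term in Lemma~\ref{lem:after} can be omitted. It is positive only for $t<1.85$, and for $R\le t<1.85$ the choice $\mu=\mu_1$ gives $\chi_0(t)+\phi(t,r)\ge\ell_0(t)+0.14>0.162-0.088t$. Hence $N\le H(u)$, where
\begin{align*}
H(u)&=\int_r^u\chi(t)\,dt+\int_r^{u+1}\phi(t,r)\,dt-\e(u+1)+\int_{u+1}^\infty(\chi_0(t)+\phi(t,r))^+dt,\\
H'(u)&=\chi(u)-\e+\min\{\phi(u+1,r),\,-\chi_0(u+1)\}.
\end{align*}
The minimum in $H'$ is nondecreasing and concave in $u$.

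Since $t_0+1\ge1.6r$, the function $\max\{\chi_0(u),\chi_1(u)\}+\phi(u+1,r)-\e$ is nonincreasing for $u\ge t_0$. Let $u^*$ be its zero. Using $\chi_0(u)-\chi_0(u+1)\ge\e$, we get $H'\ge0$ on $[t_0,u^*]$ and $H'\le0$ after $u^*$. The same inequality shows that the last integral in $H(u^*)$ vanishes.

On $[r,t_0]$, the sign of $H'$ changes at most once, from minus to plus. For a regular job, $\chi$ increases while $\mu\le1/(\e R)$ and is concave once $\mu\ge1/(2\e R)$. So $H'$ first increases and is then concave with $H'(t_0)\ge0$. For a long job, $H'$ increases on $[r,r+x_1]$. It is positive on $[r+x_1,t_0]$, because there $\chi(u)\ge\ell_0(u)$, $\chi_0(u+1)=\ell_0(u+1)$ and $\ell_0(t_0)+\phi(u+1,r)>\e$. We conclude that $N\le\max\{H(r),H(u^*)\}$.

\emph{The case $r=0$.} Now $\phi(t,r)=0$. First let $u\ge0.9$. Before $t_0\approx0.8197$, the function $t-\chi(t)$ exceeds its value at $t_0$ by at most $0.14t_0<0.12$. After $t_0$ it increases, and it gains more than $0.17$ by time $0.9$. So $A=[u,u+1]$ is again the worst set. Lemma~\ref{lem:after} gives $\psi=0$ after $T$, and $N\le H(u^*)$ follows as above.

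Next let $u\le0.9$. We have $\chi(t)\le t$. On the first piece, $\chi'<1$. On the second, $\chi=c+0.2\,t\lambda(t)$ is convex with $\chi(\beta)<0.5$. On the third, $\chi'<1.14$. Replacing $\chi(t)$ by $t$ gives
\[
N\le\frac{u^2}2-\e(u+1)+\int_{u+1}^\infty\bigl(\chi_0(t)^++(0.162-0.088t)^+\bigr)dt .
\]
The right side is convex in $u$. It is below $-0.07$ at $u=0$ and equals $-0.013$ at $u=0.9$.

\emph{Evaluation.} Let $Q(z)=(1+\e-\Delta)z-(z+\e R)\ln z$. For a regular job, $\int_r^{t_0}\chi=Q(1)-Q(\e t_0)$. For a long job, integration of the first two pieces gives
\[
\int_r^{t_0}\chi=0.139031-0.175473\,r+Q(\alpha)-Q(\e t_0),
\]
with constants rounded to six places. On $[t_0,u^*]$, we have $\chi=L_0$, with two exceptions for a long job. For $r=0$, it switches to $L_1$ at $1.14055$. For $r=\frac56$, it switches to $\ell_0$ at $1.62212$ and to $\ell_1$ at $1.92258$. In $H(r)$, we have $\chi_0=L_0$ for a regular job and $\chi_0=\max\{L_0,\ell_0\}$ for a long job wherever the last integrand is positive. Integrating these linear and logarithmic functions yields Table~\ref{tab:test}.
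\end{proof}

Convexity extends the result to all release dates.

\begin{lemma}\label{lem:single}
For every long or regular job and every $A$, we have $N(r,A)\le0$.
\end{lemma}

\begin{proof}
Fix the function $\lambda$ and the shifted set $A-r$, and substitute $t=r+s$. Homogeneity gives $\int_0^\infty(\phi(r+s,r)-\alpha r)\,ds=-Kr^2$. Let $\sigma(s,r)$ be the supremum in \eqref{eq:psi}. Then
\[
N+Kr^2=\alpha r-Z(A)-\e T+\int_{[0,\infty)\setminus(A-r)}\bigl(\sigma(s,r)+\alpha r\bigr)ds .
\]
Neither $g$ nor the constraint in \eqref{eq:psi} depends on $r$, and $\phi$ is concave. Hence $\sigma(s,r)$ and $N+Kr^2$ are convex in $r$.

Take two consecutive test cases of the same type at distance $h$. At relative position $z\in[0,1]$ between them, $N$ exceeds the linear interpolation by at most $Kh^2z(1-z)$. So $N\le0$ on the whole interval if $N\le-Kh^2$ at one end and $N\le0$ at the other. For the five intervals, $Kh^2$ is below $0.014$, $0.031$, $0.009$, $0.031$ and $0.045$. Table~\ref{tab:test} shows that the condition holds each time.

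It remains to treat a regular job with $r\ge2.2$. In \eqref{eq:psi}, we use $g\le\ln\mu$ and then set $\delta=0$. The third branch of $\phi$ gives at most $\ln\mu-\alpha R(\mu-1)\le0$. The second branch applies only for $t\ge1.6r$ and gives at most $\ln\mu-(\gamma R+\eta t)(\mu-1)\le0$. The first gives at most $\int_1^\mu(1/\nu-\e t)\,d\nu$, where $t\ge R-1/\nu$ for all $\nu\le\mu$. Therefore,
\[
\int_r^\infty\psi(t)\,dt\le\frac1{2\e}\int_1^\infty\Bigl(\Bigl(\frac{1+\e}\nu-\e R\Bigr)^+\Bigr)^2d\nu .
\]
This decreases in $R$. For $R=3.2$ and $q=\e R/(1+\e)$, it equals $\frac{(1+\e)^2}{2\e}(1-q^2+2q\ln q)\approx0.10980<\e/2$. Since $\int_A\phi(t,r)\,dt\le\e(T-\frac12)$, the claim follows.
\end{proof}

\subsection{Multiple Jobs}

We return to an arbitrary instance. For job $J_j$, let $\psi$ be the payment in the basic scenario with $r=r_j/p_j$ and $A=A_j/p_j$, and put $\psi_j(t)=w_j\psi(t/p_j)\ge0$. Lemma~\ref{lem:single} scales to
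\begin{equation}\label{eq:budget}
\int_{A_j}d_j\phi(t,r_j)\,dt+\int_{[r_j,\infty)\setminus A_j}\psi_j(t)\,dt-d_jZ(A_j)\le\e\,w_jC_j^* .
\end{equation}
The payments of the ancestors keep the inherited excess within its bound.

\begin{lemma}\label{lem:chain}
For every job $J_k$ and every $t\ge r_k$, we have $\sum_{j\prec k}\bigl(g_j(m_{jk},t)-\psi_j(t)\bigr)\le d_k\phi(t,r_k)$.
\end{lemma}

\begin{proof}
We use induction on the number of ancestors. Without ancestors, the claim is trivial. Otherwise, let $J_j$ be the parent of $J_k$ and $\mu=m_{jk}/d_j$. Job $J_k$ is released no earlier than $a_j(m_{jk})$, so $r_k=r_j+p_j(x(\mu)+\delta)$ for some $\delta\ge0$.

Between $a_j(\nu d_j)$ and $a_j(m_{jk})$, the algorithm processes $p_j(x(\mu)-x(\nu))$ units of $J_j$. Hence $a_j(\nu d_j)\le r_j+p_j(x(\nu)+\delta)$ for $1<\nu\le\mu$. It follows that $g_j(m_{jk},t)\le w_j\Gamma(\mu,\delta)$ for $t>C_j^*$. For all $t\ge r_k$, definition \eqref{eq:psi} now gives
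\[
g_j(m_{jk},t)-\psi_j(t)\le m_{jk}\,\phi(t,r_k)-d_j\,\phi(t,r_j).
\]
By \eqref{eq:forest} and induction, the other ancestors contribute at most $d_j\phi(t,r_j)$. The claim follows from $m_{jk}\le d_k$.
\end{proof}

\begin{theorem}\label{thm:ub}
Damped WSRPT is $1.22$-competitive for total weighted completion time scheduling on a single machine with release dates and preemption.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:pairs} and \ref{lem:chain} give
\[
C-C^*\le\sum_k\int_{A_k}d_k\phi(t,r_k)\,dt+\sum_j\sum_{k:\,j\prec k}\int_{A_k}\psi_j(t)\,dt-\sum_jd_jZ(A_j).
\]
For fixed $j$, the sets $A_k$ with $j\prec k$ are disjoint subsets of $[r_j,\infty)\setminus A_j$. By \eqref{eq:budget}, the right side is at most $\e C^*$.
\end{proof}

\section{Lower Bound}

The adversary of \cite{JS} ends with one batch whose density equals the largest Smith ratio. We replace this batch with a lighter stream. The stream becomes heavier whenever the algorithm ignores it.

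\begin{theorem}\label{thm:lb}
No deterministic online algorithm for total weighted completion time scheduling on a single machine with preemption has a competitive ratio below $1.117$.
\end{theorem}

\begin{proof}
Let $\zeta=0.117$. We first describe the final phase of the adversary and then its opening. We state the final phase for infinitesimal jobs. Releasing jobs of size $\delta$ at intervals $\delta$ instead changes all costs by $O(\delta)$, because the densities are bounded and monotone. All final inequalities are strict, so a small $\delta$ suffices.

\medskip\noindent\emph{Final phase.} We use one of the two parameter sets
\[
(s_0,q_0,U,\kappa)=(0.42,\ 0.58,\ 1.9,\ 0.25)\quad\text{or}\quad(1,\ 0.42,\ 2.1,\ 0.27).
\]
Suppose that at time $s_0$ the algorithm has a job $J$ of weight $1$ with remaining processing time $q(s_0)\ge q_0$. Its other unfinished jobs have total weight $W_0$ and Smith ratios at most $\lambda_0$, where $1\le\lambda_0\le1/q(s_0)$. Let $P$ be the least total cost it can still achieve. Suppose also that some reference schedule has total cost $P^*$ and unfinished weight $h$ at time $s_0$.

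Write $L=U-s_0$ and $V=U-s$, and let
\[
\Lambda(q,s)=\frac{1+\kappa V/q^2}{V+q}=\frac1q-\frac{V(q-\kappa)}{q^2(V+q)} .
\]
For $q\ge\kappa$, this is at most $1/q$, nondecreasing in $s$ and decreasing in $q$. For both parameter sets, $\Lambda(q_0,s_0)>1$.

At times $s\in[s_0,U)$, the adversary releases work at rate $1$ with density $d(s)=\max\{\lambda_0,\Lambda(q(s),s)\}$. If $q(s)$ reaches $\kappa$, it releases all the remaining volume $U-s$ at once with density $1/\kappa$. In the formulas below, $q$ then stays at $\kappa$. The reference schedule runs the new work during $[s_0,U]$, so
\[
C^*\le P^*+hL+\int_{s_0}^Us\,d(s)\,ds .
\]

For the algorithm, we treat all jobs other than $J$ as divisible. We charge each of them its weight times the mean time of its remaining processing plus half its remaining size. This leaves $P$ unchanged and can only lower the final cost. The best continuation always starts with $J$, since $d(s)$ is nondecreasing and at most $1/q(s)$.

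Let $W(s)$ be the unfinished weight apart from $J$. Suppose that the algorithm spends $d\xi=-dq$ of an interval $ds$ on $J$. The release raises the cost of the best continuation by $(d(s)(s+q)+W)\,ds$. The time not spent on $J$ raises it by at least $(1-d(s)q)(ds-d\xi)$. Moreover, $W$ grows by at least $d(s)\,d\xi$. The final batch obeys the same formulas with $d\xi=0$. Integration gives
\[
C\ge P+(1+W_0)L+\int_{s_0}^Us\,d(s)\,ds+\int\bigl(d(s)(V+q)-1\bigr)d\xi .
\]
The last integral is at least $\int\kappa Vq^{-2}\,d\xi=\kappa\int_{s_0}^U(1/q(s)-1/q(s_0))\,ds$.

We claim that for every $s$,
\begin{equation}\label{eq:point}
\zeta s\,d(s)-\kappa\Bigl(\frac1{q(s)}-\frac1{q(s_0)}\Bigr)\le\zeta s\,\Lambda(q_0,s)+\zeta s(\lambda_0-1).
\end{equation}
If $d(s)=\lambda_0$, this follows from $\Lambda(q_0,s)\ge1$. Otherwise, consider the left side as a function of $m=1/q(s)$. Its derivative has the sign opposite to
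\[
(\kappa-\zeta s)(1+Vm)^2+\zeta sV\bigl(2m+(V-3\kappa)m^2-2\kappa Vm^3\bigr).
\]
Since $\kappa>\zeta U$, the coefficients of this cubic change sign once. So the left side first decreases and then increases, and it is largest at $q(s)=q(s_0)$ or at $q(s)=\kappa$. In the first case, \eqref{eq:point} follows from $q(s_0)\ge q_0$. In the second case, it follows from
\[
q_0(\kappa-\zeta s)(V+q_0)-\kappa\zeta sV\ge0 .
\]
For the two parameter sets, this expression is at least $0.097V^2-0.001V+0.009$ and $0.0807V^2-0.0355V+0.0042$, respectively. Both have negative discriminants, which proves \eqref{eq:point}.

Combining these estimates yields
\begin{equation}\label{eq:final}
C-(1+\zeta)C^*\ge P-(1+\zeta)P^*+\bigl(1+W_0-(1+\zeta)h\bigr)L-I-(\lambda_0-1)\zeta\frac{U^2-s_0^2}2,
\end{equation}
where
\[
I=\int_{s_0}^U\zeta s\,\Lambda(q_0,s)\,ds=\zeta\frac{U^2-s_0^2}{2q_0}-\zeta\frac{q_0-\kappa}{q_0^2}\Bigl[(U+q_0)\Bigl(L-q_0\ln\frac{L+q_0}{q_0}\Bigr)-\frac{L^2}2\Bigr].
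\]
We have $I<0.2601$ for the first parameter set and $I<0.3949$ for the second.

\medskip\noindent\emph{Opening.} We may assume that the algorithm never idles while a job is available, since filling idle time delays no completion. Let $b=0.42$. At time $0$, the adversary releases $J_1$ with $p_1=w_1=b$ and $J_2$ with $p_2=w_2=1$. Both orders cost $P^*=1+b+b^2$, and $\zeta P^*<0.1868$. Let $z$ and $x$ be the processed fractions of $J_1$ and $J_2$. While both jobs are unfinished, $P=P^*+b\min\{x,z\}$.

Suppose that $x\ge z$ at time $b$. Then $z<0.3$. The adversary starts the final phase with the first parameter set, $J=J_2$, $W_0=b$ and $\lambda_0=1/(1-z)$. The reference schedule has run $J_1$, so $h=1$. The last term of \eqref{eq:final} is at most $0.201z/(1-z)\le bz=P-P^*$. Hence
\[
C-(1+\zeta)C^*\ge-0.1868+0.303\cdot1.48-0.2601>0.001 .
\]

Otherwise, the adversary waits until $x=z$ or until time $1$, whichever comes first. If it reaches time $1$ with $J_1$ completed, it starts the final phase with the second parameter set, $J=J_2$, $W_0=0$ and $\lambda_0=1$. The reference schedule has run $J_2$, so $h=b$, and
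\[
C-(1+\zeta)C^*\ge-0.1868+0.53086\cdot1.1-0.3949>0.002 .
\]

In the remaining case, both jobs are unfinished with $0.29<x\le z$. If $x\ge0.45$, then $P-P^*=bx>\zeta P^*$, and no further job is needed. This covers the case that time $1$ is reached, since then $x>1-b$. If $x<0.45$, we have $x=z$ at time $(1+b)x$. The adversary releases volume $1$ of infinitesimal jobs with density $1/(1-x)$. The reference schedule has completed $J_1$ and runs the new work at once. This gives
\[
C-(1+\zeta)C^*\ge bx-\zeta P^*+b-\zeta-\zeta\,\frac{(1+b)x+1/2}{1-x}.
\]
The right side is concave in $x$ and exceeds $0.06$ at $x=0.29$ and at $x=0.45$. Thus $C>1.117\,C^*$ in every case.
\end{proof}

\end{document}
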